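\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{convention}{Convention}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\es}{e_{\mathrm{sym}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{On a Hilbert--Kunz criterion for solid closure in characteristic zero}
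\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian local ring containing $\QQ$, of dimension at least two, whose completion is reduced and equidimensional. To an $\fm$-primary ideal $(f_1,\dots,f_k)$ we attach the cokernels of the derivation $\sum f_i\,\partial/\partial X_i$ on forms of degree $n$. We prove that the growth of their lengths defines a multiplicity, and that $\fm$-primary ideals $I\subset J$ have the same multiplicity if and only if $J$ lies in the solid closure of $I$. This extends to all dimensions, and to rings without grading, a criterion proved by Brenner for normal graded rings of dimension two. The proof rests on a characterization of solid closure by elements of small order.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of dimension $d$ containing $\QQ$. Let $f=(f_1,\dots,f_k)$, with $k\geq2$, be a sequence in $\fm$ generating an ideal $I$. Write $R[X]_n$ for the module of forms of degree $n$ in $X_1,\dots,X_k$. We denote by $K_n$ and $C_n=C_n(f)$ the kernel and the cokernel of
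\begin{equation}\label{eq:map}
\partial_f=\sum_{i=1}^k f_i\frac{\partial}{\partial X_i}\;:\;R[X]_n\longrightarrow R[X]_{n-1}.
\end{equation}
When $I$ is $\fm$-primary, $C_n$ has finite length, and we consider
\begin{equation}\label{eq:def}
\es(I)=\frac1{\gamma_d}\lim_{n\to\infty}\frac{(d+k-2)!}{n^{d+k-2}}\,\ell(C_n),
\qquad \gamma_d=\frac{(2d-2)!}{d!\,(d-1)!}.
\end{equation}
Our purpose is to show that this number detects Hochster's solid closure $I^\star$ \cite{Hoc94}.

In a complete local domain of characteristic $p$, solid closure is tight closure, and the Hilbert--Kunz multiplicity detects it (\cite{HH90} Thm.~8.17). In characteristic zero, Brenner \cite{Bre04} defined a Hilbert--Kunz multiplicity by means of Harder--Narasimhan filtrations, and proved the corresponding criterion for homogeneous ideals in normal standard graded rings of dimension two. To our knowledge, the problem of finding such a criterion in higher dimension has remained open. Reduction modulo $p$ cannot solve it, because Roberts \cite{Rob94} found an ideal of $\QQ[[x,y,z]]$ which is not solidly closed.

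We solve this problem as follows. Assume that $d\geq2$ and that $\widehat R$ is reduced and equidimensional. Then the limit \eqref{eq:def} exists and depends only on $I$ (Proposition~\ref{prop:limit}), and for all $\fm$-primary ideals $I\subset J$ one has (Proposition~\ref{prop:main})
\[
J\subset I^\star\quad\Longleftrightarrow\quad \es(I)=\es(J).
\]
The number $\es$ is the Hilbert--Samuel multiplicity for parameter ideals, and it is Brenner's invariant whenever the latter is defined. The main step is Proposition~\ref{prop:small}, which characterizes $I^\star$ by elements of small order and provides uniform test elements. It also gives $I^\star=\bigcap_N(I+\fm^N)^\star$, so that $\es$ determines the solid closure of every ideal.

The idea of using the modules $C_n$ in place of the quotients by Frobenius powers is not ours. To our knowledge it is due to Brenner and Fischbacher-Weitz, under the name of symmetric codimension, together with the comparison in graded dimension two. We have not been able to consult their account, and we use no result from it.

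\section{Notations}\label{sec:not}

\para{\ref{sec:not}.1}
We write $\kappa=R/\fm$, $\ell$ for length, $e(I)$ for the Hilbert--Samuel multiplicity, and $\ord$ for the $\fm$-adic order of an element or an ideal. The rank of $R[X]_n$ is $s_n=\binom{n+k-1}{k-1}$, and $R[X]_{-1}=0$. For an ideal $\mathfrak b$, the forms of degree $n$ with coefficients in $\mathfrak b$ make up $\mathfrak b[X]_n$.

We recall the definition from \cite{Hoc94}. If $R$ is a complete local domain, then $g\in I^\star$ means that the forcing algebra
\[
B=R[T_1,\dots,T_k]/(g+f_1T_1+\dots+f_kT_k)
\]
satisfies $\Hom_R(B,R)\neq0$. For a general local ring, one asks that this hold over $\widehat R/\fp$ for each minimal prime $\fp$ of $\widehat R$. Solid closure preserves inclusions, and $I^\star$ lies in the integral closure of $I$.

\begin{convention}
In Sections \ref{sec:not} to \ref{sec:out}, unless the contrary is stated, $R$ is a complete local domain of dimension $d\geq1$ containing $\QQ$.
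\end{convention}

\para{\ref{sec:not}.2}
By a \emph{resolution} we mean a projective birational morphism $Y\to\Spec R$ such that $Y$ is regular and $\fm\cO_Y$ defines a divisor with simple normal crossing support $\bigcup E_i$. By Hironaka's theorem there are resolutions on which any finitely many given non-zero ideals become invertible. We fix a dualizing complex of $R$; it determines a canonical sheaf $\omega$ on each regular integral scheme projective over $R$. The $R$-module $H^0(Y,\omega_Y)$ is finitely generated, torsion free of rank one, and independent of $Y$. We identify it once and for all with a non-zero ideal $\ft\subset R$.

Let $v_i$ be the order of vanishing along $E_i$. By the Izumi--Rees theorem (\cite{Ree89}, \cite{HS01}), there is a constant $c_1$ such that
\begin{equation}\label{eq:izumi}
\ord(c)\leq v_i(c)\leq c_1\ord(c)\qquad\text{for all } c\in R\setminus\{0\}\text{ and all }i.
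\end{equation}

\begin{lemma}\label{lem:izumi}
For each resolution $Y$ there is a constant $c_2$ such that $\ord_y(c)\leq c_2\ord(c)$ for all $c\in R\setminus\{0\}$ and all closed points $y\in Y$.
\end{lemma}

\begin{proof}
Write $\dv(c)=\sum v_j(c)E_j+D$. The point $y$ lies on some $E_i$, which is a regular projective $\kappa$-scheme. The effective divisor $D|_{E_i}$ is linearly equivalent to $-\sum v_j(c)E_j|_{E_i}$. Its degree in a fixed projective embedding is therefore a fixed linear form in the $v_j(c)$. Now $\ord_y(D)\leq\ord_y(D|_{E_i})\leq\deg(D|_{E_i})$, and we conclude by \eqref{eq:izumi}.
\end{proof}

\para{\ref{sec:not}.3}
We shall need three further results. In the first two, $Z$ is a regular integral scheme, projective and surjective over $\Spec R$, and $\cJ(D)$ is the multiplier ideal of an effective $\QQ$-divisor $D$ on $Z$.
\begin{itemize}
\item[(A)] If $G$ is a line bundle and $G-D$ is nef and big over $R$, then
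\[
H^1(Z,\omega_Z\otimes G\otimes\cJ(D))=0.
\]
This is Nadel vanishing. It follows as in \cite{Laz04} 9.4.8 from the Kawamata--Viehweg theorem, proved in this setting by Murayama (\cite{Mur25} Thm.~A).
\item[(B)] If $\ord_z(D)<1$, then $\cJ(D)_z=\cO_{Z,z}$ (\cite{Laz04} 9.5.13; for excellent regular $\QQ$-schemes, use the Izumi-type estimate of \cite{JM12} \S5).
\item[(C)] If $\bigoplus W_n$ is a graded linear series on an integral projective $\kappa$-scheme of dimension $r$, and $W_1\neq0$, then $\lim_n\dim_\kappa W_n/n^r$ exists. This is due to Kaveh and Khovanskii for $\kappa$ algebraically closed, and to Cutkosky in general (\cite{Cut13} Thm.~1.2).
\end{itemize}

\section{Description of the solid closure}\label{sec:solid}

\para{\ref{sec:solid}.1}
In this section $I$ is non-zero but need not be $\fm$-primary. Fix $g\in R$ and a new variable $X_0$. We put
\[
\partial=g\frac{\partial}{\partial X_0}+\partial_f,\qquad
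\widetilde K_n=\{P\in R[X_0,\dots,X_k]_n\mid\partial P=0\}.
\]
The coefficients of $X_0^n$ in the elements of $\widetilde K_n$ form an ideal
\[
\fa_n=\{P(1,0,\dots,0)\mid P\in\widetilde K_n\}.
\]
It contains $I^n$, since $\partial$ kills the linear forms $f_iX_0-gX_i$. If $g=\sum r_if_i$ lies in $I$, then $\partial$ kills $X_0-\sum r_iX_i$, so that $\fa_n=R$ for all $n$.

\begin{lemma}\label{lem:dual}
One has $g\in I^\star$ if and only if $\bigcap_n\fa_n\neq0$.
\end{lemma}

\begin{proof}
To an $R$-linear map $\varphi:R[T]\to R$ we attach the forms
\[
P_n(\varphi)=\sum_{|\alpha|\leq n}\varphi(T^\alpha)\,\frac{X_0^{n-|\alpha|}X^\alpha}{(n-|\alpha|)!\,\alpha!}\qquad(\alpha\in\mathbb N^k).
\]
Up to non-zero rational factors, the coefficients of $\partial P_n(\varphi)$ are the values of $\varphi$ on the elements $(g+\sum f_iT_i)T^\beta$ with $|\beta|<n$. So $\varphi$ factors through $B$ exactly when $P_n(\varphi)\in\widetilde K_n$ for all $n$.

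Suppose that $\varphi:B\to R$ is non-zero. After composing with the multiplication by an element of $B$, we may assume that $\varphi(1)\neq0$. Then $\varphi(1)$ lies in every $\fa_n$.

Conversely, let $0\neq c\in\bigcap\fa_n$. The sets $\{\varphi\mid\varphi(1)=c,\ \partial P_n(\varphi)=0\}$ form a decreasing sequence of non-empty closed cosets in $\Hom_R(R[T],R)=\prod_\alpha R$. This module is linearly compact because $R$ is complete. Hence the cosets have a common element.
\end{proof}

\para{\ref{sec:solid}.2}
Until Proposition \ref{prop:small}, we assume only that
\begin{equation}\label{eq:small}
\inf_{n\geq1}\ \frac{\ord(\fa_n)}{n}=0.
\end{equation}
Choose a resolution $Y$ on which $L=I\cO_Y$ and $(I,g)\cO_Y$ are invertible.

We claim that $g$ is a section of $L$. Otherwise there is a closed point $y$ at which $g$ generates $(I,g)\cO_Y$ and all the $f_i/g$ vanish. Every $P\in\widetilde K_n$ is invariant under translation by multiples of $(g,f_1,\dots,f_k)$, so that
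\[
P(1,0,\dots,0)=P(0,-f_1/g,\dots,-f_k/g)\in\fm_y^n .
\]
By Lemma \ref{lem:izumi} this gives $c_2\ord(\fa_n)\geq n$ for all $n$, which contradicts \eqref{eq:small}.

Let $V$ be the kernel of the surjection $\bigoplus_{i=0}^k\cO_YX_i\to L$ given by $X_0\mapsto g$ and $X_i\mapsto f_i$ for $i\geq 1$. It is a vector bundle of rank $k$ with determinant $L^{-1}$. By the claim, taking the coefficient of $X_0$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to V_0\to V\to\cO_Y\to0,
\end{equation}
where $V_0$ is the bundle of relations among the $f_i$. The Koszul relations generate both $V\otimes L$ and $V_0\otimes L$ globally. Locally on $Y$, complete a basis of $V$ by a linear form $X'$ to a basis of $\bigoplus\cO_YX_i$. Then $\partial$ is a non-zero multiple of $\partial/\partial X'$. It follows that
\begin{equation}\label{eq:sym}
\Sym^nV=\{P\in\cO_Y[X_0,\dots,X_k]_n\mid\partial P=0\}.
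\end{equation}

\para{\ref{sec:solid}.3}
The quotient in \eqref{eq:ext} defines a section of $\Proj_Y\Sym V\to Y$, of codimension $k-1$. Let $Z$ be the blow-up of this section, $F$ the exceptional divisor and $\pi:Z\to Y$ the projection. Let $H$ be the pull-back of $\cO(1)$. We write line bundles additively and omit $\pi^*$. Then
\[
\pi_*(nH)=\Sym^nV\quad(n\geq0),\qquad \omega_Z=\omega_Y-L-kH+(k-2)F.
\]
The divisor $F$ is a projective bundle over $Y$, and $H|_F$ is trivial. The restriction to $F$ of a section $P$ of $nH$ is the pull-back of $P(1,0,\dots,0)$.

The bundles $H$ and $H-F$ are quotients of $V$ and $V_0$ respectively. Hence $H+L$ and $H-F+L$ are globally generated, and the first one is big over $R$. Consequently
\[
G=(H+L)+(k-1)(H-F+L)
\]
is nef and big over $R$. If we put $M_n=nH+\omega_Y+(k-1)L$, then
\begin{equation}\label{eq:adj}
M_n-F=\omega_Z+nH+G.
\end{equation}

Fix $n\geq1$. By \eqref{eq:small}, there are $m\geq1$ and $P\in\widetilde K_m$ such that $c=P(1,0,\dots,0)$ is non-zero and $c_2\ord(c)<m/n$. By \eqref{eq:sym}, $P$ is a section of $mH$. Let $D=\frac nm\dv(P)$, so that $D\sim_\QQ nH$. Since $F\to Y$ is smooth, Lemma \ref{lem:izumi} gives for each closed point $z\in F$
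\[
\ord_z(D)\leq\ord_z(D|_F)=\frac nm\ord_{\pi(z)}(c)<1.
\]
By (B), the ideal $\cJ(D)$ is trivial in a neighbourhood of $F$. So the sequence
\[
0\to(M_n-F)\otimes\cJ(D)\to M_n\otimes\cJ(D)\to M_n|_F\to0
\]
is exact. By \eqref{eq:adj} and (A), its first term has no $H^1$. Thus every section of $M_n|_F$ extends to $Z$. In other words, the coefficient of $X_0^n$ defines a surjection
\[
H^0(Y,\Sym^nV\otimes\omega_Y\otimes L^{k-1})\longrightarrow H^0(Y,\omega_Y\otimes L^{k-1}).
\]
As $L\subset\cO_Y$, the source consists of forms killed by $\partial$ with coefficients in $H^0(Y,\omega_Y)=\ft$. It is therefore contained in $\widetilde K_n$. The target contains $\ft I^{k-1}$. Hence $\ft I^{k-1}\subset\fa_n$.

This is the implication (2)$\Rightarrow$(3) below. The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) come from Lemma \ref{lem:dual}.

\begin{proposition}\label{prop:small}
Let $R$ be a complete local domain containing $\QQ$, let $I=(f_1,\dots,f_k)$ be a non-zero proper ideal with $k\geq2$, and let $g\in R$. The following are equivalent:
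\begin{enumerate}
\item $g\in I^\star$;
\item $\inf_{n\geq1}\ord(\fa_n)/n=0$;
\item $\ft I^{k-1}\subset\fa_n$ for all $n$, where the non-zero ideal $\ft$ depends only on $R$.
\end{enumerate}
\end{proposition}

\begin{rmk}
Proposition \ref{prop:small} is a counterpart of the description of tight closure by elements of small order in \cite{HH91}. Derivations of the form $\partial$ occur in Roberts' counterexample to Hilbert's fourteenth problem \cite{Rob90}, which is closely related to his computation in \cite{Rob94}. The argument of \ref{sec:solid}.3 adapts the way multiplier ideals are used to study non-nef loci in \cite{Nak04} and \cite{ELMNP}.
\end{rmk}

\begin{cor}\label{cor:closed}
Let $I$ be a proper ideal in any Noetherian local ring containing $\QQ$. Then $I^\star=\bigcap_{N\geq1}(I+\fm^N)^\star$.
\end{cor}

\begin{proof}
By definition we may assume that $R$ is a complete domain, and the case of a field is trivial. Let $g$ lie in the intersection. If $I=0$, then $g$ is integral over every $\fm^N$, so $g=0$.

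Otherwise we may suppose that $f_1\neq0$. Choose parameters $h_1,\dots,h_d$ and $0\neq t\in\ft$, and put $c=tf_1^{k+d-1}$. For each $N$, the element $g$ lies in the solid closure of $(f_1,\dots,f_k,h_1^N,\dots,h_d^N)$. Fix $n$. Apply Proposition \ref{prop:small}(3) to these $k+d$ generators, and set the $d$ additional variables equal to zero. We get $P_N\in R[X_0,\dots,X_k]_n$ such that $P_N(1,0,\dots,0)=c$ and the coefficients of $\partial P_N$ lie in $\fm^N$.

By the Artin--Rees lemma there is an integer $r$, independent of $N$, such that for $N\geq r$ we have $\partial P_N=\partial P_N'$ for some form $P_N'$ of degree $n$ with coefficients in $\fm^{N-r}$. Hence $c\in\bigcap_N(\fa_n+\fm^{N-r})=\fa_n$. Since $c$ does not depend on $n$, Lemma \ref{lem:dual} gives $g\in I^\star$.
\end{proof}

\section{The lengths of the cokernels $C_n$}\label{sec:length}

\para{\ref{sec:length}.1}
From now on $I$ is $\fm$-primary, except in Corollary \ref{cor:all}.

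\begin{lemma}\label{lem:wall}
Let $n\geq1$ and $N\geq0$. The map
\[
\sum_{i=1}^k U_i\frac{\partial}{\partial X_i}:\ \QQ[U]_N\otimes\QQ[X]_n\to\QQ[U]_{N+1}\otimes\QQ[X]_{n-1}
\]
is injective if $N\leq n-1$ and surjective if $N\geq n-1$. Hence, in any $\QQ$-algebra,
\[
\partial_f(I^N[X]_n)=I^{N+1}[X]_{n-1}\qquad\text{for }N\geq n-1.
\]
\end{lemma}

\begin{proof}
The operators $\sum U_i\,\partial/\partial X_i$ and $\sum X_i\,\partial/\partial U_i$ generate an action of $\mathfrak{sl}_2$ on the forms of total degree $N+n$. Our map is the raising operator on the space of weight $N-n$. It is injective if this weight is $\leq-1$ and surjective if it is $\geq-1$. For the last assertion, substitute $f_i$ for $U_i$.
\end{proof}

\begin{rmk}
In a basis of divided powers, the map of Lemma \ref{lem:wall} is the map $\phi_{N+1,n}$ studied over $\mathbb Z$ by Liu \cite{Liu19}. Its cokernel is a cohomology group of a line bundle on the scheme of point--hyperplane flags. This group is torsion for $N\geq n-1$, but Liu's results show that it is in general non-zero. So the lemma does need characteristic zero.
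\end{rmk}

Put $K_n'=K_n\cap I^n[X]_n$. By Lemma \ref{lem:wall}, the map $(R/I^n)[X]_n\to(R/I^{n+1})[X]_{n-1}$ induced by $\partial_f$ has cokernel $C_n$ and kernel $K_n/K_n'$. Therefore
\begin{equation}\label{eq:length}
\ell(C_n)=\bigl(\ell(R/I^{n+1})s_{n-1}-\ell(R/I^n)s_n\bigr)+\ell(K_n/K_n').
\end{equation}
For large $n$ the term in parentheses is a polynomial in $n$. Its degree is at most $d+k-2$, since the leading terms cancel.

\para{\ref{sec:length}.2}
Fix a resolution $Y$ and a component $E=E_1$, and let $v=v_1$. The value of $v$ on a polynomial is the least value of a coefficient. For a submodule $M$ of $R[X]_n$, we put $M^{\geq t}=\{P\in M\mid v(P)\geq t\}$. We number the $f_i$ so that $v(f_1)$ is minimal, and we put
\[
\eta_i=f_1X_i-f_iX_1\in K_1'\qquad(2\leq i\leq k).
\]
By \eqref{eq:izumi} there is an integer $a\geq v(\eta_2)$ such that
\begin{equation}\label{eq:a}
\fm^t\subset R^{\geq t}\quad\text{and}\quad R^{\geq at}\subset I^t\qquad\text{for all }t\geq0.
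\end{equation}

For $P\in K_n$ let $P^\flat=P(0,X_2,\dots,X_k)$. By translation invariance, $P$ is obtained from $P^\flat$ by substituting $X_i-(f_i/f_1)X_1$ for $X_i$. Since $v(f_i/f_1)\geq0$, we get
\begin{equation}\label{eq:flat}
v(P)=v(P^\flat).
\end{equation}
On the other hand, for $P=\sum_{|\alpha|=n}c_\alpha\eta^\alpha$ one has $P^\flat=f_1^n\sum c_\alpha X^\alpha$, and so $v(P)=nv(f_1)+\min v(c_\alpha)$. Writing $\lambda_n(t)=\ell(K_n/K_n^{\geq t})$, we deduce that
\begin{equation}\label{eq:lambda}
\binom{n+k-2}{k-2}\,\ell\bigl(R/R^{\geq t-nv(f_1)}\bigr)\ \leq\ \lambda_n(t)\ \leq\ \binom{n+k-2}{k-2}\,\ell(R/\fm^t).
\end{equation}

Now set
\[
W_n=\bigoplus_{t=0}^{an}K_n^{\geq t}/K_n^{\geq t+1},
\]
and define $W_n'$ in the same way from $K_n'$. By \eqref{eq:a} we have $K_n^{\geq an}\subset K_n'$, so that
\[
\ell(K_n/K_n')=\dim_\kappa W_n-\dim_\kappa W_n'.
\]
Both $\bigoplus W_n$ and $\bigoplus W_n'$ are graded $\kappa$-algebras, and $\eta_2$ gives a non-zero element of degree one in each.

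Let $u$ be a uniformizer of $v$, and let $D_0$ be the restriction to $E$ of the positive part of $\dv(u)-E$. For $c\in R^{\geq t}$, the restriction of $c/u^t$ to $E$ is a section of $\cO_E(tD_0)$. Let $\tau$ be an affine coordinate on $\mathbb P^1$, and send the class of $P\in K_n^{\geq t}$ to $\tau^t\,(P^\flat/u^t)|_E$. This rule is multiplicative, and it is injective by \eqref{eq:flat}. It identifies our two algebras with graded linear series of the line bundle
\[
\cO_E(aD_0)\boxtimes\cO(a)\boxtimes\cO(1)\quad\text{on}\quad E\times\mathbb P^1\times\mathbb P^{k-2}.
\]
This scheme is integral of dimension $d+k-2$. By (C) and \eqref{eq:length}, the limit \eqref{eq:def} exists. We denote its value by $\es(f)$ for the moment.

\para{\ref{sec:length}.3}
Let $g\in\fm$. We compare $C_n(g,f)$, which is the cokernel of $\partial$, with the $C_m(f)$. For $j+m=n$, let $\Lambda_{j,m}\subset K_m$ be the module of those $A\in R[X]_m$ for which $\widetilde K_n$ contains an element
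\[
AX_0^j+(\text{terms of lower degree in }X_0).
\]
Let $\mathcal G_j$ be the subcomplex of $R[X_0,\dots,X_k]_n\xrightarrow{\partial}R[X_0,\dots,X_k]_{n-1}$ consisting of forms of degree $\leq j$ in $X_0$. The quotient $\mathcal G_j/\mathcal G_{j-1}$ is the complex \eqref{eq:map} in degree $m$, and the long exact sequence gives
\[
0\to K_m/\Lambda_{j,m}\to H^1(\mathcal G_{j-1})\to H^1(\mathcal G_j)\to C_m(f)\to0.
\]
Adding up for $0\leq j\leq n$, we find
\begin{equation}\label{eq:defect}
\ell(C_n(g,f))=\sum_{m=0}^n\ell(C_m(f))-\Delta_n,\qquad\text{where}\quad\Delta_n=\sum_{j+m=n}\ell(K_m/\Lambda_{j,m}).
\end{equation}
The sequence $(g,f)$ has $k+1$ terms, and $\sum_{m\leq n}m^r/r!\sim n^{r+1}/(r+1)!$. Thus
\begin{equation}\label{eq:diff}
\es(f)-\es(g,f)=\frac{(d+k-1)!}{\gamma_d}\lim_{n\to\infty}\frac{\Delta_n}{n^{d+k-1}}\ \geq\ 0.
\end{equation}

\begin{lemma}\label{lem:sandwich}
For $j+m=n$ one has
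\[
\fa_jK_m+\bigl(K_m\cap I^{2n}[X]_m\bigr)\ \subset\ \Lambda_{j,m}\ \subset\ \fa_j[X]_m.
\]
\end{lemma}

\begin{proof}
Since $\widetilde K_jK_m\subset\widetilde K_n$, we have $\fa_jK_m\subset\Lambda_{j,m}$.

Let $A_0\in K_m\cap I^{2n}[X]_m$. For $1\leq i\leq j$ we have $2n-i\geq m+i$. So Lemma \ref{lem:wall} allows us to choose successively $A_i\in I^{2n-i}[X]_{m+i}$ with
\[
\partial_fA_i=-(j-i+1)\,gA_{i-1}.
\]
Then $\partial$ kills $\sum_{i=0}^jA_iX_0^{j-i}$, and hence $A_0\in\Lambda_{j,m}$.

Finally, let $P=AX_0^j+\cdots$ be as in the definition of $\Lambda_{j,m}$, and write $A=\sum c_\alpha X^\alpha$. For $|\alpha|=m$, the operator $\prod_{i\geq1}(\partial/\partial X_i)^{\alpha_i}$ commutes with $\partial$. It sends $P$ to an element of $\widetilde K_j$ in which the coefficient of $X_0^j$ is $\alpha!\,c_\alpha$. So $c_\alpha\in\fa_j$.
\end{proof}

If $g\in I$, then $\fa_j=R$ for all $j$, so $\Delta_n=0$ and $\es(g,f)=\es(f)$. Comparing two generating sequences of $I$ with their concatenation, we see that $\es(f)$ depends only on $I$.

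\para{\ref{sec:length}.4}
In this paragraph, $R$ is any complete local ring of dimension $d\geq2$ containing $\QQ$. The formation of $C_n$ commutes with base change. So \ref{sec:length}.2 gives $\ell(C_n\otimes R/\fp)=O(n^{d+k-3})$ when $1\leq\dim R/\fp<d$. The same bound holds for $\fp=\fm$, as $\ell(C_n\otimes\kappa)=s_{n-1}$. By a prime filtration, it holds for $C_n\otimes M$ whenever $M$ is finitely generated of dimension $<d$.

Suppose that $M$ and $M'$ are finitely generated and that there are maps $M\to M'$ and $M'\to M$ whose cokernels have dimension $<d$. By right exactness of the tensor product,
\begin{equation}\label{eq:generic}
\ell(C_n\otimes M)-\ell(C_n\otimes M')=O(n^{d+k-3}).
\end{equation}
If $R$ is reduced, this applies to $R$ and $\bigoplus R/\fp$, where $\fp$ runs over the minimal primes. Since completion does not change $\ell(C_n)$, we have shown:

\begin{proposition}\label{prop:limit}
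Let $R$ be a Noetherian local ring of dimension $d\geq2$ containing $\QQ$, with $\widehat R$ reduced and equidimensional. For every $\fm$-primary ideal $I$, the limit \eqref{eq:def} exists and does not depend on the generators. Moreover
\[
\es(I)=\sum_{\fp}\es\bigl(I\cdot\widehat R/\fp\bigr),
\]
the sum being taken over the minimal primes of $\widehat R$.
\end{proposition}

\section{The case $g\in I^\star$}\label{sec:in}

We return to the setting of \ref{sec:length}.3 and suppose that $g\in I^\star$. By Lemma \ref{lem:dual}, some non-zero $c\in\fm$ lies in every $\fa_j$. Let $j+m=n\geq1$, and put $t_i=2an+i\,v(c)$ for $0\leq i\leq n$. By \eqref{eq:a} and Lemma \ref{lem:sandwich},
\[
cK_m+K_m^{\geq t_i}\subset\Lambda_{j,m}.
\]
For $i\geq1$, multiplication by $c$ embeds $K_m/K_m^{\geq t_{i-1}}$ into $K_m/K_m^{\geq t_i}$. Hence
\[
\ell(K_m/\Lambda_{j,m})\leq\lambda_m(t_i)-\lambda_m(t_{i-1})\qquad(1\leq i\leq n).
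\]
We add these $n$ inequalities and use \eqref{eq:lambda}. Uniformly in $m\leq n$, this gives
\[
n\,\ell(K_m/\Lambda_{j,m})\leq\lambda_m(t_n)=O(n^{d+k-2}).
\]
Therefore $\Delta_n=O(n^{d+k-2})$, and \eqref{eq:diff} yields
\begin{equation}\label{eq:in}
\es(I+(g))=\es(I).
\end{equation}

\section{The case $g\notin I^\star$}\label{sec:out}

\para{\ref{sec:out}.1}
Suppose now that $g\in\fm\setminus I^\star$. By Proposition \ref{prop:small}, there is $\varepsilon>0$ such that $\ord(\fa_j)\geq\varepsilon j$ for all $j$. Choose $0<\theta\leq\frac12$ with $\theta\,v(f_1)\leq\varepsilon/4$. We keep only those terms of $\Delta_n$ for which
\[
\theta n/2\leq m\leq\theta n.
\]
For these terms $j\geq n/2$. So Lemma \ref{lem:sandwich} gives $\Lambda_{j,m}\subset K_m^{\geq t}$ with $t=\lceil\varepsilon n/2\rceil$. Moreover $t-mv(f_1)\geq\varepsilon n/4$. From \eqref{eq:lambda} and \eqref{eq:a} we get
\[
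\ell(K_m/\Lambda_{j,m})\ \geq\ \lambda_m(t)\ \geq\ \binom{m+k-2}{k-2}\,\ell\bigl(R/I^{\lfloor\varepsilon n/(4a)\rfloor}\bigr).
\]
For large $n$, the right-hand side is at least a fixed positive multiple of $n^{d+k-2}$. There are at least $\theta n/2-1$ such terms. Hence the limit in \eqref{eq:diff} is positive, that is,
\begin{equation}\label{eq:out}
\es(I+(g))<\es(I).
\end{equation}

\para{\ref{sec:out}.2}
The two cases together give the criterion announced in the introduction.

\begin{proposition}\label{prop:main}
Let $R$ be a Noetherian local ring of dimension $d\geq2$ containing $\QQ$, with $\widehat R$ reduced and equidimensional. Let $I\subset J$ be $\fm$-primary ideals. Then $\es(J)\leq\es(I)$, and equality holds if and only if $J\subset I^\star$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:limit} and the definition of solid closure, it is enough to treat a complete domain. Write $J=I+(g_1,\dots,g_s)$. Adjoining the $g_i$ one at a time, we get the inequality from \eqref{eq:diff}.

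If $J\subset I^\star$, then $g_i\in(I+(g_1,\dots,g_{i-1}))^\star$ for each $i$, and \eqref{eq:in} gives equality. If some $g\in J$ is not in $I^\star$, then $\es(J)\leq\es(I+(g))<\es(I)$ by \eqref{eq:out}.
\end{proof}

Corollary \ref{cor:closed} extends the criterion to ideals which are not $\fm$-primary.

\begin{cor}\label{cor:all}
Let $R$ be as in Proposition \ref{prop:main}, let $I$ be any proper ideal and let $g\in\fm$. Then $g\in I^\star$ if and only if $\es(I+\fm^N)=\es(I+(g)+\fm^N)$ for all $N\geq1$.
\end{cor}

\section{The case of parameter ideals}

Let $R$ be as in Proposition \ref{prop:main} and suppose that $k=d$. We may assume that $R$ is complete. It is then a finite module of rank $e(I)$ over the power series ring $A=\kappa[[f_1,\dots,f_d]]$. Let $\mathfrak n$ be the maximal ideal of $A$, and let $C_n^A$ be the cokernel of \eqref{eq:map} over $A$, so that $C_n=C_n^A\otimes_AR$. We have $\ell(A/\mathfrak n^n)=ns_n/d$, and Lemma \ref{lem:wall} gives
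\[
\ell(C_n^A)=\ell(A/\mathfrak n^n)s_{n-1}-\ell(A/\mathfrak n^{n-1})s_n=\frac{s_ns_{n-1}}d\sim\gamma_d\,\frac{n^{2d-2}}{(2d-2)!}.
\]
This explains the constant $\gamma_d$ in \eqref{eq:def}. Applying \eqref{eq:generic} to the $A$-modules $R$ and $A^{e(I)}$, we conclude:

\begin{proposition}\label{prop:param}
If $I$ is generated by a system of parameters, then $\es(I)=e(I)$.
\end{proposition}

\begin{rmk}
In $\QQ[[x,y,z]]$, let $I=(x^3,y^3,z^3)$ and $J=I+(x^2y^2z^2)$. Roberts \cite{Rob94} proved that $J\subset I^\star$. By Propositions \ref{prop:main} and \ref{prop:param} we have $\es(J)=27$, whereas every reduction of $J$ modulo $p$ has Hilbert--Kunz multiplicity $26$. So in dimension three $\es$ differs from the limit of the Hilbert--Kunz multiplicities modulo $p$, as any invariant detecting solid closure must.
\end{rmk}

\section{The graded case with $d=2$}

Let $R$ be a normal standard graded domain of dimension two over an algebraically closed field of characteristic zero. We compute $\es$ in the localization at $R_+$. Let $\Gamma=\Proj R$ and $h=\deg\cO_\Gamma(1)$. Suppose that the $f_i$ are homogeneous of degrees $\delta_i$ and generate an $R_+$-primary ideal $I$. Put $\mathcal F=\bigoplus\cO_\Gamma(-\delta_i)$, and let $\mathcal S$ be the kernel of $f:\mathcal F\to\cO_\Gamma$. Let $-h\nu_1,\dots,-h\nu_{k-1}$ be the Harder--Narasimhan slopes of $\mathcal S$, repeated according to rank. Then $\nu_i>0$ and $\sum\nu_i=\sum\delta_i$.

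For a vector bundle $\mathcal E$, put $q(\mathcal E)=\sum_{t\geq0}h^1(\mathcal E(t))$. The exact sequence
\[
0\to\Sym^n\mathcal S\to\Sym^n\mathcal F\xrightarrow{\partial_f}\Sym^{n-1}\mathcal F\to0
\]
and the equalities $R_t=H^0(\cO_\Gamma(t))$ give
\begin{equation}\label{eq:curve}
\ell(C_n)=q(\Sym^n\mathcal S)-\bigl(q(\Sym^n\mathcal F)-q(\Sym^{n-1}\mathcal F)\bigr).
\end{equation}
Suppose that $\mathcal E$ has slopes $-hx_1,\dots,-hx_r$ with $x_i\geq0$. By Riemann--Roch, $h^1(\mathcal E(t))$ equals $h\sum_i\max(x_i-t,0)+O(r)$, and it vanishes for $t\geq\max x_i+O(1)$. The implied constants depend only on $R$. Hence
\[
q(\mathcal E)=\frac h2\sum x_i^2+O\bigl(r(1+\max x_i)\bigr).
\]
For a vector $x$ with $r$ positive entries, one has
\[
\sum_{|\alpha|=n}(\alpha\cdot x)^2\sim\sigma(x)\,\frac{n^{r+1}}{(r+1)!},\qquad\text{where}\quad\sigma(x)=\sum x_i^2+\Bigl(\sum x_i\Bigr)^2.
\]

In characteristic zero the slopes of $\Sym^n\mathcal S$ are the numbers $-h\,\alpha\cdot\nu$ with $|\alpha|=n$. So $q(\Sym^n\mathcal S)\sim\frac h2\sigma(\nu)n^k/k!$. Next, $q(\cO_\Gamma(-x))$ is a quadratic polynomial in the integer $x\geq0$. Thus $q(\Sym^n\mathcal F)$ is a polynomial in $n$, with leading term $\frac h2\sigma(\delta)n^{k+1}/(k+1)!$. Substituting in \eqref{eq:curve} and using $\gamma_2=1$, we arrive at the following formula.

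\begin{proposition}\label{prop:two}
With the above notation,
\[
\es(I)=\frac h2\Bigl(\sum_{i=1}^{k-1}\nu_i^2-\sum_{i=1}^k\delta_i^2\Bigr).
\]
\end{proposition}

\begin{rmk}
The right-hand side is the definition of the characteristic zero Hilbert--Kunz multiplicity in \cite{Bre04}. Brenner's criterion is therefore the normal, graded, two-dimensional case of Proposition \ref{prop:main}.
\end{rmk}

\end{document}
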